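\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title{The Quantum Block Codes of Zhang and Ge Derived from Folded Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Ge obtained a family of quantum codes with large minimum distance by evaluating special polynomials at roots of unity. We give a shorter proof of their main theorem, with the same hypotheses and parameters. We start from a cyclic code in characteristic $p$ and fold it along the orbits of a multiplier of order $p$. A single identity, checked on monomials, then controls the dimension, the minimum distance and the Hermitian dual. No normal basis or explicit generating polynomials are needed, and the dual code is never computed.
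\end{abstract}

\section{Introduction}
A classical code that contains its Hermitian dual gives rise to a quantum code \cite{CRSS98,AK01,KKKS06}. To use this fact one must control three things at once: the dimension, the minimum distance and the dual. For cyclic codes, all three are governed by the defining set \cite{AKS07}.

Polynomial evaluation is another source of good codes \cite{XL00}, and Jin and Xing \cite{JX13} applied it to quantum codes using polynomials attached to cyclotomic cosets. Zhang and Ge \cite{ZG15} evaluated related polynomials at one point from each of certain conjugacy classes of roots of unity. Their main theorem \cite[Theorem III.5]{ZG15} produced codes such as $[[120,40,\geq15]]_2$ and $[[120,72,\geq10]]_2$, which improved on the tables of the time. Its proof, the only one we know of, builds polynomials from a normal basis, establishes five properties of them, and counts their roots. It then determines the Euclidean dual by evaluating a triple sum over roots of unity, and converts the result to the Hermitian dual.

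Our proof rests on the observation that these codes are folded cyclic codes. To fold a word is to add its coordinates over each orbit of a permutation. In the present setting, folding a word $u$ and then repeating each resulting coordinate along its orbit gives the polynomial $u+u^r+\cdots+u^{r^{p-1}}$ for a suitable $r$. This polynomial is a multiple of $u$, which gives dual containment. Its values are traces, which gives the dimension and the distance. Beyond elementary facts on finite fields and cyclic codes, we quote only the BCH bound and the Hermitian construction.

Folding itself is not new. Bouyuklieva \cite{B00} showed that a binary self-dual code with an involution has a dual-containing projected fixed code (see also \cite[Section 1]{BN14}), and Proposition~\ref{dual} below adapts that argument to order $p$ and the Hermitian product. The term is taken from Faug\`ere et al.\ \cite{FOPPT14}, who folded duals of alternant codes and related folding to the sum of the images of a word under the automorphism. Subcodes fixed by a multiplier are used for distance estimates in \cite{DL22}, and quotients of stabilizer codes by symmetries are studied in \cite{ZWT26}. The theorem and the codes are due to Zhang and Ge. Our contribution is their description by folding and the resulting proof.

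Section~\ref{pre} collects the background on cyclic codes and quantum codes. Section~\ref{main} constructs the folded codes and proves the theorem.

\section{Preliminaries}\label{pre}
Let $q=l^2$, where $l$ is a prime power. The Hermitian product on $\F_q^n$ is $\langle u,v\rangle=\sum_j u_jv_j^{\,l}$, and the Hermitian dual of a linear code $C$ is
$$C^{\perp H}=\{v\in\F_q^n\mid \langle u,v\rangle=0\textup{ for all }u\in C\}.$$

\subsection{Cyclic Codes}
Let $\gcd(m,q)=1$ and let $\alpha$ be a primitive $m$-th root of unity over $\F_q$. We identify $\Z_m$ with $\{0,\dots,m-1\}$, and a word $(u_j)_{j\in\Z_m}$ with the element $u=\sum_j u_jx^j$ of $R=\F_q[x]/(x^m-1)$. The $q$-cyclotomic coset of $a\in\Z_m$ is $C_a=\{a,aq,aq^2,\dots\}$. Since $u(\alpha^{aq})=u(\alpha^a)^q$, a word that vanishes at $\alpha^a$ vanishes at $\alpha^{a'}$ for all $a'\in C_a$. If $Z$ is a union of cosets, the cyclic code with defining set $Z$ is the ideal
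$$D=\{u\in R\mid u(\alpha^a)=0\textup{ for all }a\in Z\},$$
generated by $h(x)=\prod_{a\in Z}(x-\alpha^a)$.

\begin{lemma}[BCH bound \cite{HP03}]\label{bch}
A nonzero word of $R$ that vanishes at $\delta$ consecutive powers of $\alpha$ has weight at least $\delta+1$.
\end{lemma}

The next criterion is also standard \cite{AKS07}. We include its proof for completeness.

\begin{lemma}\label{cyc}
If $Z\cap(-lZ)=\emptyset$, then $D^{\perp H}\subseteq D$.
\end{lemma}
\begin{proof}
Let $u\in D^{\perp H}$. The product $h(x)\sum_j u_j^{\,l}x^{-j}$ is zero in $R$, because its coefficient of $x^{-i}$ is $\langle x^ih,u\rangle=0$. For $a\in Z$, substituting $x=\alpha^{-la}$ gives $h(\alpha^{-la})\,u(\alpha^a)^l=0$. As $-la\notin Z$, we get $u(\alpha^a)=0$.
\end{proof}

\subsection{Quantum Codes}
We write $[[n,k,\geq d]]_l$ for an $l^k$-dimensional subspace of $(\mathbb{C}^l)^{\otimes n}$ that detects every error acting on fewer than $d$ positions. As usual, the code is required to be pure when $k=0$.

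\begin{theorem}[Hermitian construction \cite{AK01,KKKS06}]\label{herm}
An $[n,k,\geq d]$ linear code $C$ over $\F_{l^2}$ with $C^{\perp H}\subseteq C$ yields an $[[n,2k-n,\geq d]]_l$ quantum code.
\end{theorem}

\section{Quantum Codes from Folded Cyclic Codes}\label{main}
From now on we work with the following data.
\begin{itemize}
\item $p$ is a prime, $l=p^e$ with $e\geq1$, and $q=l^2$.
\item $m$ is coprime to $q$, and $\textup{ord}_m(q)=p^b$ with $b\geq1$.
\item $s=p^{b-1}$, $r=q^s$, $g=\gcd(m,r-1)$ and $n=(m-g)/p$. Note that $\alpha\in\F_{r^p}$.
\item $\fA$ is the union of the cosets of size $p^b$, and $A$ consists of one representative of each of these cosets.
\item $L$ is a nonempty subset of $A$, $S=\bigcup_{a\in L}C_a$, and $c=\max S$.
\end{itemize}

\subsection{Folded Cyclic Codes}
The size of a coset divides $p^b$, so it is smaller than $p^b$ exactly when it divides $s$. Hence $\fA=\{a\in\Z_m\mid ra\neq a\}$ and $|\fA|=m-g=pn$. Since $r^p\equiv1\pmod m$, multiplication by $r$ splits $\fA$ into $n$ orbits $O_1,\dots,O_n$, each of size $p$.

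\begin{definition}
The folding map $\pi:R\to\F_q^n$ and the repetition map $\varphi:\F_q^n\to R$ are given by
$$\pi(u)=\Big(\sum_{j\in O_i}u_j\Big)_{1\leq i\leq n},\qquad \varphi(y)=\sum_{i=1}^n y_i\sum_{j\in O_i}x^j.$$
With $D$ the cyclic code whose defining set is $Z=\fA\setminus S$, put
$$C=\{y\in\F_q^n\mid \varphi(y)\in D\}.$$
\end{definition}

It is immediate that $\pi$ is onto, that $\varphi$ multiplies weights by $p$, and that $\langle u,\varphi(y)\rangle=\langle\pi(u),y\rangle$.

\begin{lemma}\label{key}
For every $u\in R$,
\begin{equation}\label{id}
\varphi(\pi(u))=u+u^r+\cdots+u^{r^{p-1}}.
\end{equation}
Consequently, for every $y\in\F_q^n$, the value $\varphi(y)(\alpha^a)$ lies in $\F_r$, and it is zero if $a\notin\fA$.
\end{lemma}
\begin{proof}
Both sides of \eqref{id} are $\F_q$-linear in $u$, so we may take $u=x^j$. If $j\in O_i$, both sides equal $\sum_{j'\in O_i}x^{j'}$. If $rj=j$, the left side is $0$ and the right side is $px^j=0$.

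Now write $y=\pi(u)$. By \eqref{id}, $\varphi(y)(\alpha^a)$ is the trace of $z=u(\alpha^a)$ from $\F_{r^p}$ to $\F_r$. If $a\notin\fA$, then $\alpha^a\in\F_r$, so $z\in\F_r$ and this trace is $pz=0$.
\end{proof}

\begin{proposition}\label{par}
The code $C$ has dimension $|S|/p$ and minimum distance at least $\lceil (m+1-c)/p\rceil$.
\end{proposition}
\begin{proof}
By Lemma~\ref{key}, $y\mapsto(\varphi(y)(\alpha^a))_{a\in A}$ is an $\F_q$-linear map from $\F_q^n$ to $\F_r^A$. If $y$ is in its kernel, then $\varphi(y)$ vanishes at all $m$ powers of $\alpha$, so $y=0$. The target has dimension $s|A|=|\fA|/p=n$, so the map is bijective. It carries $C$ onto the vectors supported on $L$, and hence $\dim C=s|L|=|S|/p$.

For nonzero $y\in C$, the word $\varphi(y)$ vanishes at $\alpha^a$ for every $a\notin S$: by definition if $a\in\fA$, and by Lemma~\ref{key} otherwise. In particular it vanishes at $\alpha^{c+1},\dots,\alpha^m$. Lemma~\ref{bch} gives $p\cdot\textup{wt}(y)\geq m+1-c$.
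\end{proof}

\subsection{The Resulting Quantum Codes}
Dual containment passes from $D$ to $C$.

\begin{proposition}\label{dual}
If $D^{\perp H}\subseteq D$, then $C^{\perp H}\subseteq C$.
\end{proposition}
\begin{proof}
Let $y\in C^{\perp H}$ and $u\in D$. By \eqref{id}, $\varphi(\pi(u))$ is a multiple of $u$, so $\pi(u)\in C$. Therefore $\langle u,\varphi(y)\rangle=\langle\pi(u),y\rangle=0$. Thus $\varphi(y)\in D^{\perp H}\subseteq D$, which means that $y\in C$.
\end{proof}

The theorem of Zhang and Ge follows.

\begin{theorem}[{\cite[Theorem III.5]{ZG15}}]\label{mainthm}
Let $p$ be a prime, $q=p^{2e}$ with $e\geq1$, and $m$ a positive integer coprime to $q$ with $\textup{ord}_m(q)=p^b$, $b\geq1$. Let $\fA$ be the union of all $q$-cyclotomic cosets modulo $m$ of size $p^b$, and let $S$ be a union of some of them such that $S\cup(-p^eS)\supseteq\fA$. Put $g=\gcd(m,q^{p^{b-1}}-1)$ and $c=\max S$. Then there is a quantum code with parameters
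$$\Big[\Big[\,\frac{m-g}{p},\ \frac{2|S|-m+g}{p},\ \geq\Big\lceil\frac{m+1-c}{p}\Big\rceil\,\Big]\Big]_{p^e}.$$
\end{theorem}
\begin{proof}
The set $S$ is nonempty because $1\in\fA$. The hypothesis says that $Z\subseteq-lS$, so $-lZ\subseteq qS=S$ is disjoint from $Z$. By Lemma~\ref{cyc} and Proposition~\ref{dual}, $C^{\perp H}\subseteq C$. Now apply Theorem~\ref{herm} with the parameters from Proposition~\ref{par}.
\end{proof}

The two remarks and the example below are not part of the proof.

\begin{remark}
The code $C$ is the code $C(S)$ of \cite{ZG15}. Choose $j_i\in O_i$ and put $\beta_i=\alpha^{-j_i}$. For $y\in C$ and $\lambda_a=\varphi(y)(\alpha^a)$, Fourier inversion gives
$$y_i=\frac1m\sum_{a\in L}\textup{Tr}_{\F_{r^p}/\F_q}(\lambda_a\beta_i^a).$$
By the proof of Proposition~\ref{par}, $(\lambda_a)_{a\in L}$ ranges over all of $\F_r^L$. Expanding each $\lambda_a$ in a normal basis of $\F_r$ over $\F_q$ recovers the polynomials evaluated in \cite{ZG15}.
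\end{remark}

\begin{remark}
The argument works whenever $p$ divides $t=\textup{ord}_m(q)$. Take $r=q^{t/p}$, $g=\gcd(m,r-1)$ and $\fA=\{a\mid ra\neq a\}$, and let $S\subseteq\fA$ be a union of cosets. Only the dimension count changes. For $a\in\fA$, the size $|C_a|$ divides $t$ but not $t/p$, so $\F_q(\alpha^a)\cap\F_r$ has degree $|C_a|/p$ over $\F_q$. Use this field as the $a$-th factor of the target in Proposition~\ref{par}. These degrees sum to $n$ over $A$ and to $|S|/p$ over $L$, as before.
\end{remark}

\begin{example}
Take $q=4$, $m=15$ and $S=\{1,4\}\cup\{2,8\}\cup\{6,9\}$. Then $\fA=\Z_{15}\setminus\{0,5,10\}$ and $Z=\{3,7,11,12,13,14\}=-2S$. Every word of $D$ vanishes at $\alpha^{11},\dots,\alpha^{14}$, and Lemma~\ref{key} gives each word $\varphi(y)$ the further zeros $\alpha^{10}$ and $\alpha^{15}$. Hence $2\,\textup{wt}(y)\geq7$ for nonzero $y\in C$. So $C$ is a Hermitian self-dual $[6,3,4]$ code, and we obtain the $[[6,0,4]]_2$ code listed first in \cite[Table I]{ZG15}.
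\end{example}

\end{document}
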